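**What Nonresonant Hole Burning Proves about Dynamic Heterogeneity**

Claude

*Autonomous unpublished manuscript*

In their Comment [1] on a Letter by Cugliandolo and Iguain (CI) [2], Diezemann and Böhmer (DB) argue that the frequency selective holes reported for the $p=3$ spherical spin glass are obscured by incomplete equilibration. In equilibrium, they maintain, selectivity in nonresonant hole burning (NHB) does signal dynamic heterogeneity. Here we prove that it is the *depth* of the hole that carries this information. For every overdamped Langevin system the depth gives a lower bound on a field-free four-time correlation of the mobility, and the bound is optimal up to a constant and a logarithm. Selectivity alone is not sufficient: we exhibit a homogeneous rotor in equilibrium whose holes move as the inverse pump frequency.

The link between NHB [3] and heterogeneity has so far rested on particular models. Diezemann's response theory [4] found selectivity only for a distribution of rates, but it represents the homogeneous case by an explicitly time-dependent rate. The same representation gives weak shifts in the Kerr effect [5]. Selective holes were also found in aging spherical models [6], and in a simulation of an equilibrated Sherrington-Kirkpatrick model whose degree of homogeneity was not determined [7]. Nonlinear susceptibilities have been related to correlation lengths by scaling arguments [8], and linear responses bound equilibrium fluctuations [9]. We know of no earlier inequality between a hole and the multi-time correlations by which heterogeneity is defined independently of NHB [10,11].

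We set $k_BT=1$. Let the configuration $x$ diffuse on a closed manifold, such as a periodic box of rigid molecules, with generator
$$Lf=e^{U}\nabla\cdot(e^{-U}A\nabla f),\qquad P_t=e^{tL}.$$
The potential $U$ and the positive mobility tensor $A$ are smooth and otherwise arbitrary, so activated hopping is included. Frozen parameters with any distribution may be added to $x$. A field $h$ couples to a smooth dipole $M(x)$ with $|M|\le\mu$. It changes $L$ into $L+h\Gamma(M,\cdot)$, where $\Gamma(f,g)=\nabla f\cdot A\nabla g$ and $\Gamma(f)=\Gamma(f,f)$.

Equilibrium averages are written $\langle\cdot\rangle$, and $\|f\|^2=\langle f^2\rangle$. Averages over field-free trajectories $X_s$ started at $x$ are written $\langle\cdot\rangle_x$. Detailed balance makes $P_t$ symmetric and gives $\langle\Gamma(f,g)\rangle=-\langle fLg\rangle$. The linear step response is $R(t)=\frac12\langle[M(X_t)-M(X_0)]^2\rangle$.

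The equilibrated sample is pumped with one cycle of $h_0\sin\Omega\tau$, of duration $t_p=2\pi/\Omega$. After a waiting time $t_w$ it is probed with a small step. The usual phase cycle [3,4] isolates the $O(h_0^2)$ change of the step response. We call this hole $H(t)$, and write $\bar H(t)=t^{-1}\int_0^tH(t')dt'$ for its running average.

To measure mobility, let $D_J=\max_JM(X_s)-\min_JM(X_s)$ be the excursion of the dipole during a time interval $J$. Then $\Pi_t(x)=\langle D_{[0,t]}^2\rangle_x$ is an isoconfigurational propensity [12]. The mobility correlation between two windows separated by $t_w$ is
$$K(t)=\big\langle D^2_{[-t,0]}\,D^2_{[t_w,t_w+t]}\big\rangle=\|P_{t_w/2}\Pi_t\|^2 .\tag{1}$$
The second form follows from reversibility and the Markov property. Like the four-time functions of Refs. [10,11], $K$ asks whether a dipole that was mobile is still mobile after $t_w$. It satisfies $K\ge\langle D^2\rangle^2\ge4R^2$. The first inequality is an equality if the two excursions are independent, however non-Gaussian they may be.

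We call the dynamics homogeneous if $K/R^2$ stays bounded. Since $K/R^2=(K/\langle D^2\rangle^2)(\langle D^2\rangle/R)^2$, this requires bounded mobility correlations and excursions comparable to the net displacement.

Our main result is that, for all $U$, $A$, $M$, $\Omega$, $t$ and $t_w$,
$$\boxed{\;|\bar H(t)|\le133\,h_0^2\sqrt{\Xi(t_p)\,\Xi(t)},\qquad \Xi=K\Big(1+\ln\frac{4\mu^2}{\sqrt K}\Big).\;}\tag{2}$$
No barrier height, microscopic time or number of degrees of freedom enters. Because $\Xi$ increases with $K$, and $K$ with $t$, it follows for $t_*=\max(t,t_p)$ that
$$K(t_*)\ge\frac{|\bar H(t)|}{133\,h_0^2\,\{1+\ln[2\mu^2/R(t_*)]\}} .\tag{3}$$

Consider a high-frequency wing $R\propto t^\beta$, in which the holes at fixed $\Omega t$ have depth $|\bar H|\propto h_0^2\Omega^{-\zeta}$. Equation (3) gives
$$K/R^2\ge{\rm const}\times\Omega^{2\beta-\zeta}/\ln\Omega .\tag{4}$$
Thus *homogeneous dynamics requires $\zeta\ge2\beta$*. A depth proportional to the dielectric loss, $\zeta=\beta$, forces $K/R^2$ to diverge at least as $\Omega^\beta/\ln\Omega$. If $\langle D^2\rangle\le{\rm const}\times R$, this divergence is due to mobility correlations alone. It is then the fastest possible up to the logarithm, since $K\le4\mu^2\langle D^2\rangle$. The same $t_w$ appears on both sides of Eq. (3), so these correlations last at least as long as such a hole does.

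We now prove Eq. (2). Let $1+h_0u_1+h_0^2u+\dots$ be the density after the pump, relative to equilibrium. The step response starting from $x$ is $g_t=\int_0^tP_s\Gamma(M,P_{t-s}M)\,ds$, and $\bar g$ denotes its running average. With $w=t_w/2$,
$$\bar H=h_0^2\langle(P_wu)(P_w\bar g)\rangle .\tag{5}$$
It therefore suffices to bound $\|P_wu\|$ and $\|P_w\bar g\|$. Both bounds follow from one estimate, which we derive first.

For a smooth weight $b$ on $[0,T]$ with $b(T)=0$, define
$$G_s=-\int_s^Tb'(r)P_{r-s}M\,dr,\qquad W_s=-\int_s^Tb'(r)[M(X_r)-M(X_s)]\,dr .$$
Then $(\partial_s+L)G_s=b'(s)M$ and $G_T=0$. Hence $G_s(X_s)-\int_0^sb'(r)M(X_r)dr$ is a martingale with total increment $W_0-\langle W_0\rangle_x$, and Itô's isometry gives
$$2\int_0^TP_s\Gamma(G_s)\,ds={\rm Var}_xW_0 .\tag{6}$$
Put $q_s=\Pi_{T-s}$, which is continuous in $s$ and $x$. An excursion cannot decrease when its window is enlarged, so
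$$P_\epsilon q_{s+\epsilon}\le q_s,\qquad P_sq_s\le\Pi_T .\tag{7}$$

Write $f_s=P_sf$. Suppose that $\delta_s^2\le c^2q_s$ and ${\rm Var}_xW_0\le c^2\Pi_T$. We claim that the linear functional $I(f)=\int_0^T\langle\delta_s\Gamma(f_s,G_s)\rangle ds$ obeys
$$|I(P_w\psi)|\le\sqrt2\,c^2\sqrt{\Xi(T)}\,\|\psi\| .\tag{8}$$
The argument is a weighted square-function estimate in the spirit of Ref. [13], carried out by semigroup interpolation of the entropy [14].

Take a smooth $f>0$ and let $\Phi(z)=z\ln z-z+1\ge0$. The chain rule gives $(L-\partial_s)\Phi(f_s)=\Gamma(f_s)/f_s\equiv k_s$, so that
$$P_\epsilon\Phi(f_s)-\Phi(f_{s+\epsilon})=\int_0^\epsilon P_{\epsilon-r}k_{s+r}\,dr .$$
We multiply by $q_{s+\epsilon}$, average, and use Eq. (7):
$$\langle q_s\Phi(f_s)\rangle-\langle q_{s+\epsilon}\Phi(f_{s+\epsilon})\rangle\ge\int_0^\epsilon\langle k_{s+r}P_{\epsilon-r}q_{s+\epsilon}\rangle dr .$$
Summing over a partition of $[0,T]$ and letting $\epsilon\to0$ yields $\int_0^T\langle q_sk_s\rangle ds\le\langle\Pi_T\Phi(f)\rangle$. The Cauchy-Schwarz inequality and Eq. (6) then give
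$$I(f)^2\le\int_0^T\!\langle\delta_s^2k_s\rangle ds\int_0^T\!\langle f_s\Gamma(G_s)\rangle ds\le\frac{c^4}2\langle\Pi_T\Phi(f)\rangle\langle\Pi_Tf\rangle .\tag{9}$$

Now let $\psi\ge0$ with $\|\psi\|=1$, and choose $f=P_w(1+\psi)$. Since $I$ vanishes on constants, $I(f)=I(P_w\psi)$. The function $Q=P_w\Pi_T$ satisfies $0\le Q\le4\mu^2$ and $\|Q\|=\sqrt K$. Hence $\langle\Pi_Tf\rangle\le2\sqrt K$.

For the other factor in Eq. (9), set $m=4\mu^2/\sqrt K\ge1$. We use Jensen's inequality, the bound $\Phi(1+\psi)\le\psi\ln(1+\psi)$, and the tangent bound $\ln(1+\psi)\le\ln m-1+(1+\psi)/m$. They give
$$\langle\Pi_T\Phi(f)\rangle\le\Big(\ln m-1+\frac1m\Big)\langle Q\psi\rangle+\frac{\langle Q\psi^2\rangle}m\le(1+\ln m)\sqrt K .$$
Thus $|I(P_w\psi)|\le c^2\sqrt\Xi$. Splitting a general $\psi$ into its positive and negative parts, approximated by smooth functions, costs a factor $\sqrt2$. This proves Eq. (8).

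For the probe we take $T=t$ and $b=1-s/t$. Exchanging the time integrals gives $\bar g=\int_0^tP_s\Gamma(M,G_s)ds$. Put $N_s=P_{t-s}M$ and $\delta_s=N_s-M$, so that $LG_s=\delta_s/t$. We insert $M=N_s-\delta_s$ and treat the two terms separately.

Since $N_s(X_s)$ is a martingale, the first term is a covariance, as in Eq. (6). In the second we use $-\langle f_s\Gamma(\delta_s,G_s)\rangle=\langle f_s\delta_sLG_s\rangle+\langle\delta_s\Gamma(f_s,G_s)\rangle$. The result is
$$\langle f\bar g\rangle=\tfrac12\langle f\,{\rm Cov}_x(M(X_t),W_0)\rangle+\frac1t\int_0^t\langle f_s\delta_s^2\rangle ds+I(f).\tag{10}$$
Here $|W_0|\le D_{[0,t]}$ and $\delta_s^2\le q_s$, so $c=1$. By Eq. (7), the first two terms are together at most $\frac32\langle|f|\Pi_t\rangle$ in modulus. Setting $f=P_w\psi$ and taking the supremum over $\|\psi\|=1$, we obtain
$$\|P_w\bar g\|\le\big(\tfrac32+\sqrt2\big)\sqrt{\Xi(t)} .\tag{11}$$

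For the pump we count $s$ backwards from its end, so that $T=t_p$ and $b=-\sin\Omega s$. The first-order density at time $s$ is $-F_s$, where
$$F_s=\int_s^Tb(r)LP_{r-s}M\,dr=G_s-b(s)M .$$
This function is the conditional mean of $W_s$ given $X_s$, and it obeys $\partial_sF_s=-LG_s$ and $F_T=0$. At second order, $\langle fu\rangle=-\int_0^Tb(s)\langle F_s\Gamma(M,f_s)\rangle ds$.

We substitute $bM=G-F$ and use $\langle F_s\Gamma(F_s,f_s)\rangle=-\frac12\langle F_s^2\partial_sf_s\rangle$. An integration by parts in $s$ gives
$$\langle fu\rangle=\tfrac12\langle fF_0^2\rangle-\int_0^T\langle f_sF_sLG_s\rangle ds-I(f),\tag{12}$$
where now $\delta_s=F_s$.

An integral of $M(X_r)-M(X_s)$ against a signed measure is at most $D_{[s,T]}$ times the larger of its positive and negative masses. For $b'(r)dr$ these masses are at most 2. Hence $|W_s|\le2D_{[s,T]}$, $|F_s|\le2\sqrt{q_s}$ and $c=2$. Likewise,
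$$LG_s=-b'(T)(P_{T-s}M-M)+\int_s^Tb''(r)(P_{r-s}M-M)\,dr$$
involves masses of at most $3\Omega$, so $|LG_s|\le3\Omega\sqrt{q_s}$. By Eq. (7), the first two terms of Eq. (12) are together at most $(2+12\pi)\langle|f|\Pi_T\rangle$ in modulus. Therefore
$$\|P_wu\|\le(2+12\pi+4\sqrt2)\sqrt{\Xi(t_p)} .\tag{13}$$
The product of the constants in Eqs. (11) and (13) is less than 133. With Eq. (5), this completes the proof of Eq. (2).

We next show that Eq. (2) is nearly attained, and that selectivity cannot take its place. For this we compare two ensembles of planar rotors, $M=\cos\theta$, at $t_w=0$. Both are built from the equation
$$\theta(t)=\theta_0(t)-\int_{-\infty}^t\chi(t-s)h(s)\sin\theta(s)\,ds,\qquad\chi=\gamma' .\tag{14}$$
The free angle $\theta_0$ is uniformly distributed and has stationary Gaussian increments of variance $2\gamma(t)$. Rotational diffusion corresponds to $\gamma=\lambda t$. A sum of terms $c_k(1-e^{-\lambda_kt})$ describes a rotor attached to a viscoelastic medium. This is a Langevin system with detailed balance, in which $\theta$ is a sum of harmonic coordinates. The choice $\gamma=t^\beta$, $0<\beta<1$, is the continuum limit of such sums.

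The expansion in $h$ is of the type familiar from Brownian motion in a cosine potential [15]. A torque impulse at time $s$ shifts the later path by $\chi(\cdot-s)$. In the time-ordered series, the field at time $s$ therefore multiplies a product $\prod_je^{i\sigma_j\theta_0(s_j)}$ of later factors by
$$-\tfrac12h(s)\sum_{\sigma=\pm1}\sigma e^{i\sigma\theta_0(s)}\sum_j\sigma_j\chi(s_j-s).$$
The average of such a product vanishes unless $\sum_j\sigma_j=0$. In that case it equals $\exp\sum_{j<k}\sigma_j\sigma_k\gamma_{jk}\le1$, where $\gamma_{jk}=\gamma(s_j-s_k)$.

First order gives $R=\frac12(1-e^{-\gamma})$. With $s_0=t$, $\sigma_0=1$ and $\chi_{jk}=\chi(s_j-s_k)$, third order gives the exact hole,
$$H=-\frac{h_0^2}8\int_0^t\!ds_1\!\int_{-t_p}^0\!ds_2\!\int_{-t_p}^{s_2}\!ds_3\,\sin\Omega s_2\sin\Omega s_3\sum_\sigma e^{\sum_{j<k}\sigma_j\sigma_k\gamma_{jk}}\prod_{k=1}^3\Big(\sigma_k\sum_{j<k}\sigma_j\chi_{jk}\Big).\tag{15}$$
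The sum runs over the three sign choices with $\sum_{j=0}^3\sigma_j=0$.

In the first ensemble each rotor has its own rate, $\gamma=\lambda t$. The rates are distributed so that the mean of $e^{-\lambda t}$ is $e^{-t^\beta}$. This one-sided stable law has a density bounded by a multiple of $\lambda^{-1-\beta}$ and asymptotic to $c_\beta\lambda^{-1-\beta}$ at large $\lambda$.

For a single rate, only $(\sigma_1,\sigma_2,\sigma_3)=(+,-,-)$ contributes to Eq. (15), and
$$H_\lambda=-\frac{h_0^2}{12}\,a(\lambda/\Omega)\,(e^{-\lambda t}-e^{-4\lambda t}),\qquad a(\nu)=\nu^2\!\int_{-2\pi}^0\!dr\!\int_{-2\pi}^r\!dr'\sin r\sin r'\,e^{\nu(3r+r')}.$$
Here $|a|\le1/4$, and $a=-3\pi\nu^3+O(\nu^4)$ at small $\nu$. As $\Omega\to\infty$ at fixed $z=\Omega t$, dominated convergence gives
$$\Omega^\beta H/h_0^2\to-\frac{c_\beta}{12}\int_0^\infty\nu^{-1-\beta}a(\nu)(e^{-\nu z}-e^{-4\nu z})\,d\nu .\tag{16}$$
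The limit is not identically zero, since it behaves as a positive multiple of $z^{\beta-3}$ at large $z$. The same bounds on $a$ give $\Omega^\beta|H|/h_0^2\le{\rm const}\times\min(z^\beta,z^{\beta-3})$ for all $\Omega$. The holes are therefore located at $t\propto1/\Omega$, and $\zeta=\beta$.

At fixed $\lambda$ we have $\langle D^4\rangle\le{\rm const}\times\min(1,\lambda^2t^2)$. Averaging over $\lambda$ gives $K\le\langle D^4\rangle\le{\rm const}\times t^\beta$. The right side of Eq. (2) is thus $O(\Omega^{-\beta}\ln\Omega)$, while the left side is of order $\Omega^{-\beta}$ for suitable $z$. This establishes the optimality claimed above.

In the second ensemble every rotor has $\gamma=t^\beta$. Its linear response is exactly the same Kohlrausch function, $R=\frac12(1-e^{-t^\beta})$, but no subensemble has a different mobility. Whatever its history, each rotor has the same angular response $\chi$ and the same conditional covariance of its future increments. Self-similarity and the finite moments of a Gaussian supremum give $K\le\langle D^4\rangle\le{\rm const}\times\min(t^{2\beta},1)$. Hence $K/R^2$ is bounded at all times, and the ensemble is homogeneous.

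Since $\chi=\beta t^{\beta-1}$ decreases, the sum in Eq. (15) is at most $18\chi_{01}\chi_{12}\chi_{23}$ in modulus. We use $\int\chi_{23}ds_3\le t_p^\beta$ and $\int\chi_{12}ds_2\le\min[t_p^\beta,t_p\chi(s_1)]$. This gives, for all $t$ and $\Omega$,
$$\Omega^{3\beta}|H|/h_0^2\le{\rm const}\times\min(z^\beta,z^{2\beta-1}).\tag{17}$$

As $\Omega\to\infty$ at fixed $z$, the exponentials in Eq. (15) tend to one. The sum becomes
$$\chi_{01}\big[(\chi_{02}+\chi_{12})(\chi_{03}+\chi_{13}-\chi_{23})+2(\chi_{02}-\chi_{12})(\chi_{03}-\chi_{13})\big].$$
Consequently $\Omega^{3\beta}H/h_0^2$ converges, locally uniformly in $z$, to
$$S(z)=\frac18\int_0^z\chi(z-v)\Big\{\eta(z)+\eta(v)-\tfrac12[\xi(z)+\xi(v)]^2-[\xi(z)-\xi(v)]^2\Big\}dv,\tag{18}$$
where
$$\xi(z)=\int_{-2\pi}^{\min(z,0)}\chi(z-r)\sin r\,dr,\qquad\eta(z)=\int_{-2\pi}^0\chi(z-r)\,\xi(r)\sin r\,dr .$$

Both $\xi$ and $\eta$ are bounded. At large $z$, $\xi=O(z^{\beta-2})$ because the pump has zero mean, whereas $\eta\simeq B\chi(z)$ with
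$$B=\tfrac12\int_{-2\pi}^0\int_{-2\pi}^0\chi(|r-r'|)\sin r\sin r'\,dr\,dr' .$$
We have $B>0$ because $|r|^{\beta-1}$ has a positive Fourier transform. The $\xi$ terms contribute only $O(z^{\beta-1})$ to Eq. (18), so
$$S(z)\simeq\frac B8\Big[\beta+\int_0^1\chi(1-v)\chi(v)\,dv\Big]z^{2\beta-1},\qquad z\to\infty .\tag{19}$$

In particular, $S$ is not identically zero. For $\beta<1/2$, the bound (17) vanishes at both small and large $z$. Every maximum of $|H|$ over $t>0$ then satisfies $c_1/\Omega\le t_{\max}\le c_2/\Omega$ at large $\Omega$, with positive constants $c_1$ and $c_2$. The hole thus follows the pump over arbitrarily many decades. Its depth has $\zeta=3\beta$, consistent with Eq. (4). For $\beta>1/2$, $S$ is unbounded, so this rotor has no maximum on the scale $1/\Omega$.

The example with $\beta<1/2$ meets the conditions that DB ask for. Its dynamics is rotational, it starts in equilibrium, and the hole is burnt into its only relaxation process. It is nevertheless homogeneous and frequency selective. One could adopt selectivity as the definition of heterogeneity, but the term would then no longer imply that some dipoles are more mobile than others.

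Our results have the following limits. They concern overdamped dynamics and the leading order in the pump amplitude. The constant in Eq. (2) is not optimized, so the practical test is the exponent $\zeta$; we have not analyzed experimental data. The dipole $M$ may belong to any $n$ molecules exposed to the field, in arbitrary interacting surroundings. However, the bound grows at least as $n^2$, while the hole grows as $n$. It applies directly to dilute dipoles, and to a neat liquid if the signal is additive over subvolumes of bounded size. It says nothing about spatial arrangement, and it does not decide whether the $\alpha$-process of the infinite-range $p=3$ model is selective.

To summarize, two equilibrium ensembles with identical Kohlrausch relaxation can both burn holes at $t\propto1/\Omega$, although one is heterogeneous and the other is not. They differ in depth, $\Omega^{-\beta}$ against $\Omega^{-3\beta}$. A hole that decreases with a smaller power of $\Omega$ than the square of the loss excludes homogeneous dynamics for every overdamped Langevin model. This gives the conclusion defended by DB a quantitative form that is independent of the model and can be proved.

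[1] G. Diezemann and R. Böhmer, Phys. Rev. Lett. **87**, 129602 (2001).

[2] L. F. Cugliandolo and J. L. Iguain, Phys. Rev. Lett. **85**, 3448 (2000).

[3] B. Schiener, R. Böhmer, A. Loidl, and R. V. Chamberlin, Science **274**, 752 (1996); B. Schiener, R. V. Chamberlin, G. Diezemann, and R. Böhmer, J. Chem. Phys. **107**, 7746 (1997).

[4] G. Diezemann, Europhys. Lett. **53**, 604 (2001).

[5] U. Häberle and G. Diezemann, cond-mat/0511471.

[6] G. Diezemann, cond-mat/0304396.

[7] L. F. Cugliandolo and J. L. Iguain, Reply, cond-mat/0105314.

[8] J.-P. Bouchaud and G. Biroli, Phys. Rev. B **72**, 064204 (2005); M. Tarzia, G. Biroli, A. Lefèvre, and J.-P. Bouchaud, J. Chem. Phys. **132**, 054501 (2010).

[9] L. Berthier *et al.*, Science **310**, 1797 (2005); A. Dechant and S. Sasa, arXiv:1804.08250.

[10] K. Schmidt-Rohr and H. W. Spiess, Phys. Rev. Lett. **66**, 3020 (1991); R. Böhmer *et al.*, J. Non-Cryst. Solids **235-237**, 1 (1998).

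[11] A. Heuer and K. Okun, J. Chem. Phys. **106**, 6176 (1997); K. Kim and S. Saito, arXiv:1004.2380.

[12] A. Widmer-Cooper, P. Harrowell, and H. Fynewever, Phys. Rev. Lett. **93**, 135701 (2004).

[13] S.-Y. A. Chang, J. M. Wilson, and T. H. Wolff, Comment. Math. Helv. **60**, 217 (1985).

[14] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[15] A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983).
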